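\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Length spectrum domination in generic Hitchin fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare a Hitchin representation into $SL(n,\R)$, $n\geq 3$, with the $SL(n,\C)$-representations in its Hitchin fiber. For an open dense set of directions of full measure in the Hitchin base, we prove that the Hitchin section dominates the length spectrum of its whole fiber, up to a factor which tends to $1$ exponentially fast along the ray. The estimate holds for all closed curves and all fundamental weights at once, and it gives the corresponding bound on the entropy. An exponentially small step further along the ray produces a Hitchin representation which dominates the fiber strictly. The proof combines total positivity with valuation theory, and it uses the hyperk\"ahler metric to show that the limiting geodesic currents are filling.
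\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g\geq 2$ with fundamental group $\Gamma$, and a complex structure $\Sigma$ on $S$. By the work of Hitchin \cite{Hit87}, Simpson \cite{Sim88}, Donaldson \cite{Don} and Corlette \cite{Cor}, solving Hitchin's equation identifies the moduli space of polystable $SL(n,\C)$-Higgs bundles over $\Sigma$ with the character variety $\mc M$ of $\Gamma$ in $SL(n,\C)$. This divides $\mc M$ into compact subsets, the Hitchin fibers, and each of them contains one point of Hitchin's section \cite{Hit92}. One would like to know what distinguishes this Hitchin representation from the other representations in its fiber.

For $n=2$, Deroin and Tholozan \cite{DT} proved that the Fuchsian representation dominates the length spectrum of all the others; see also \cite{GKW}. Dai and Li \cite{DL22} extended this to $SL(n,\C)$ for the fibers through $n$-Fuchsian representations. They also conjectured, in terms of the energy density, that the Hitchin section is maximal in every fiber \cite{DL20,DL22}. The $n$-Fuchsian fibers form a family of complex dimension $3g-3$ in a base of complex dimension $(n^2-1)(g-1)$. The length estimate in these fibers uses the fact that the dominating harmonic map is totally geodesic, which fails in a general fiber. In this paper we prove length spectrum domination, up to an exponentially small error, in almost all fibers far from the origin.

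\subsection{Main results}
Let $\mc B=\bigoplus_{j=2}^nH^0(\Sigma,K_\Sigma^j)$ be the Hitchin base. The Hitchin map sends $(E,\phi)$ to the coefficients of the characteristic polynomial of $\phi$, so multiplying $\phi$ by $t>0$ acts on $\mc B$ by $t\cdot q=(t^jq_j)$. We write $\mc M_q\subset\mc M$ for the fiber over $q$ and $\rho_q\in\mc M_q$ for the representation in the Hitchin section.

If $z_1,\dots,z_n$ are the eigenvalues of $\rho(\ga)$, with $|z_1|\geq\dots\geq|z_n|$, put
$$\ell^k_\rho(\ga)=\log|z_1\cdots z_k|,\qquad 1\leq k\leq n-1.$$
The translation length $l_\rho(\ga)$ in $SL(n,\C)/SU(n)$ is a constant multiple of $(\sum_i\log^2|z_i|)^{1/2}$. The entropy $h(\rho)\in[0,\infty]$ is the exponential growth rate of the number of conjugacy classes with $l_\rho\leq R$. We say that $\rho'$ \emph{strictly dominates} $\rho$ if there is $a<1$ such that $\ell^k_\rho(\ga)\leq a\,\ell^k_{\rho'}(\ga)$ for all $k$ and $\ga$. Finally, $|\ga|$ denotes the length of $\ga$ in the hyperbolic metric of $\Sigma$.

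\begin{thm}[Theorem \ref{main}]\label{intro}
Let $n\geq3$. There is an open dense subset $\mc U\subset\mc B$ of full measure, invariant under positive scaling, with the following property. For each compact $Q\subset\mc U$ there are $\eps,t_0>0$ such that, for all $q\in Q$, all $t\geq t_0$ and all $\rho\in\mc M_{t\cdot q}$,
\begin{enumerate}
\item $\ell^k_\rho(\ga)\leq(1+e^{-\eps t})\,\ell^k_{\rho_{t\cdot q}}(\ga)$ for every $\ga\in\Gamma$ and every $k$;
\item the translation lengths satisfy $l_\rho\leq(1+e^{-\eps t})\,l_{\rho_{t\cdot q}}$;
\item the entropies satisfy $h(\rho)\geq(1-e^{-\eps t})\,h(\rho_{t\cdot q})$;
\item $\rho_{t'\cdot q}$ strictly dominates $\rho$ whenever $t'\geq t+e^{-\eps t}$.
\end{enumerate}
\end{thm}

\begin{rem}
For $n=2$, parts (1)--(3) hold without error term by \cite{DT}. Part (4) is false for $n=2$, since no Fuchsian representation strictly dominates another one.
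\end{rem}

\begin{rem}
The constants do not depend on $\ga$, and $\rho$ need not be discrete. Holonomy asymptotics at high energy were obtained by Wolf \cite{Wol} for $n=2$, by Collier--Li \cite{CL}, Mochizuki \cite{Moc} and Sagman--Smillie \cite{SS} along suitable paths, and by Loftin--Tamburelli--Wolf \cite{LTW} and Ma \cite{Ma} for closed curves along cyclic rays of the Hitchin section in rank two. Estimates for one curve at a time cannot give Theorem \ref{intro}, because at each fixed $t$ infinitely many curves have to be controlled.
\end{rem}

\begin{rem}
Barman and Gupta \cite{BG1,BG2} proved domination by positive representations for punctured surfaces, and for representations obtained by bending. The idea of comparing a product of complex matrices with a product of totally positive ones is taken from their work. Their dominating representation is defined by coordinates and is not related to the Hitchin fibration.
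\end{rem}

\subsection{Geometric applications}
The first application describes the rays of the Hitchin component.

\begin{prop}[Proposition \ref{rays}]
Let $n\geq 3$ and $q\in\mc U$. For large $t$, all lengths $\ell^k_{\rho_{t\cdot q}}(\ga)$ are comparable to $t|\ga|$, uniformly in $\ga$, and $h(\rho_{t\cdot q})$ is comparable to $1/t$. The entropy strictly decreases from $t$ to any $t'\geq t+e^{-\eps t}$.
\end{prop}

The second one attaches a proper action to every point of a fiber.

\begin{prop}[Proposition \ref{proper}]
In the situation of Theorem \ref{intro}(4), the action of $\Gamma$ on $SL(n,\C)$ given by $\ga\cdot x=\rho_{t'\cdot q}(\ga)\,x\,\rho(\ga)^{-1}$ is properly discontinuous.
\end{prop}

\subsection{Key steps}
The proof has three steps.

First, we code all closed geodesics by finitely many matrices. For a Hitchin representation these can be chosen totally positive, so no cancellation occurs in their products.

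Second, we show that the modulus of an algebraic function on $\mc M$ is constant on a generic fiber up to an exponentially small relative error (Theorem \ref{key}). Behavior of this kind is predicted by Gaiotto--Moore--Neitzke \cite{GMN} and Katzarkov--Noll--Pandit--Simpson \cite{KNPS}, and we give a full proof of the statement that we need. It uses the valued fields of Morgan--Shalen \cite{MS} and Parreau \cite{Par}, Mochizuki's local estimates, and Abhyankar's dimension count. Applied to the minors of the coding matrices, it compares $\rho$ with $\rho_{t\cdot q}$ on all curves, with an additive error $e^{-\eps t}|\ga|$.

Third, we prove that $\ell^k_{\rho_{t\cdot q}}(\ga)\geq ct|\ga|$ (Proposition \ref{filling}). This makes the error multiplicative and leads to strict domination. The gradient estimate on the hyperk\"ahler moduli space bounds Goldman's bracket, which forces the eigenvalues of a simple closed curve to grow at rationally independent rates. For $n\geq3$ this prevents the limiting geodesic current from being a lamination.

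\subsection{Further questions}
We do not remove the factor $1+e^{-\eps t}$, we do not treat the directions outside $\mc U$, and we make no claim about the pointwise energy density. Theorem \ref{intro} and the results of \cite{DT,DL22} suggest the following.

\begin{ques}
Does $\ell^k_\rho\leq\ell^k_{\rho_q}$ hold for every $q\in\mc B$, every $\rho\in\mc M_q$ and every $k$?
\end{ques}

\subsection{Organization}
Section \ref{secfun} states Theorem \ref{key} on algebraic functions, and Section \ref{secproof} proves it. Section \ref{secdom} derives the domination results from Theorem \ref{key} and Proposition \ref{filling}. That proposition is proved in Section \ref{secfill}. The applications are in Section \ref{secapp}.

\section{Algebraic functions on generic fibers}\label{secfun}

\subsection{Spectral curves and periods}
Put $d=(n^2-1)(2g-2)$. The character variety $\mc M$ is an absolutely irreducible affine variety of dimension $d$ over $\Q$ \cite{RBC}. Its coordinate ring $\mc R=\Qb[\mc M]$ is generated by finitely many trace functions.

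Let $\pi:C_q\to\Sigma$ be the spectral curve of $q\in\mc B$, and let $\lambda$ be its tautological $1$-form. Suppose that $C_q$ is smooth. Then $C_q$ is connected of genus $n^2(g-1)+1$, and all Higgs bundles over $q$ are stable. Moreover $\mc M_q$ is connected, and the Hitchin map is a proper submersion near $\mc M_q$; see \cite{Hit87b,BNR}. The space
$$H_q=\ker\big(\pi_*:H_1(C_q,\Q)\to H_1(\Sigma,\Q)\big)$$
has dimension $d$. For $q'$ near $q$ we identify $H_{q'}$ with $H_q$. The real periods are
$$P_q(\beta)=-2\re\int_\beta\lambda .$$

\begin{df}
We call $q$ \emph{generic} if $C_q$ is smooth and $P_q:H_q\to\R$ is injective.
\end{df}

\begin{lem}\label{full}
Almost every $q\in\mc B$ is generic.
\end{lem}
\begin{proof}
Almost every $C_q$ is smooth. Differentiating $\lambda$ with respect to $q$ gives an injective map from $\mc B$ to the space of trace-free holomorphic $1$-forms on $C_q$. It is onto, since both spaces have dimension $d/2$. A nonzero $\beta\in H_q$ has a nonzero period against some such form. Hence $q'\mapsto\int_\beta\lambda$ is a nonconstant holomorphic function near $q$, and its real part vanishes on a null set. There are countably many $\beta$.
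\end{proof}

\subsection{Admissible sequences}
Fix a generic $q$. An \emph{admissible sequence} consists of numbers $t_m\to\infty$, points $q_m\to q$, and representations $\rho_m\in\mc M_{t_m\cdot q_m}$.

Fix also a nonprincipal ultrafilter $\omega$ on $\mathbb N$. ``Almost all $m$'' refers to $\omega$. Let $\C^\omega$ be the ultrapower, that is, the field of sequences $z=(z_m)$ modulo equality for almost all $m$. Define
$$\|z\|=\lim_\omega|z_m|^{1/t_m}\in[0,\infty].$$
Then $\|z\|<1$ means that $z_m$ is exponentially small in $t_m$. We write $a_m\approx b_m$ if there is $\eps>0$ with $|a_m/b_m-1|\leq e^{-\eps t_m}$ for almost all $m$.

Evaluation at $(\rho_m)$ is a homomorphism $\mc R\to\C^\omega$. Let $F\subset\C^\omega$ be the algebraic closure of the field generated by its image. We call $F$ \emph{the field of the sequence}.

\begin{thm}\label{key}
Let $q$ be generic.
\begin{enumerate}
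\item For each admissible sequence, the map $\mc R\to F$ is injective. The function $\|\cdot\|$ is a non-Archimedean absolute value on $F$, with residue field $\Qb$ and value group $\exp P_q(H_q)$.
\item For each nonzero $f\in\mc R$ there are $\beta\in H_q$ and $c>0$, independent of the admissible sequence and of $\omega$, such that
$$|f(\rho_m)|\approx c\exp\big(t_mP_{q_m}(\beta)\big).$$
\end{enumerate}
\end{thm}

The proof is given in Section \ref{secproof}. We will use the theorem in the following form.

\begin{cor}\label{transfer}
Let $(t_m,q_m,\rho_m)$ and $(t'_m,q_m,\rho'_m)$ be admissible, with $t_m\leq t'_m\leq2t_m$, and let $F,F'$ be their fields. There is an isomorphism $\sigma:F'\to F$ which sends $(f(\rho'_m))$ to $(f(\rho_m))$ for all $f\in\mc R$ and has the following property. For each nonzero $z\in F'$ there are $\beta\in H_q$ and $c>0$ with
$$|z_m|\approx c\exp\big(t'_mP_{q_m}(\beta)\big),\qquad|\sigma(z)_m|\approx c\exp\big(t_mP_{q_m}(\beta)\big).$$
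\end{cor}
\begin{proof}
By Theorem \ref{key}, $F$ and $F'$ are algebraic closures of the fraction field $F_0$ of $\mc R$, and they induce the same absolute value on $F_0$. Extensions of an absolute value to an algebraic closure are conjugate \cite{EP}. So there is an isometric isomorphism $\sigma$ over $F_0$.

The claimed formulas hold for $z\in F_0^*$ by Theorem \ref{key}(2). Let $z\in F'$ be any nonzero element. The value group of $F'$ is torsion over that of $F_0$, and the residue field of $F'$ is $\Qb\subset F_0$. Hence $\|z^r/f-1\|<1$ for some $r\geq1$ and $f\in F_0^*$. Applying $\sigma$ gives $\|\sigma(z)^r/f-1\|<1$. The formulas for $z$ now follow from those for $f$.
\end{proof}

\begin{rem}
Apply the corollary to the eigenvalues of one element $\ga$, with $t_m'=t_m$. It shows that $\ell^k_\rho(\ga)$ has exponentially small oscillation on $\mc M_{t\cdot q}$. So no bound with a fixed factor $a<1$ can hold for $\rho\neq\rho_{t\cdot q}$ and all large $t$.
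\end{rem}

\section{Proof of Theorem \ref{key}}\label{secproof}

Fix a generic $q$ and an admissible sequence. Let $\Sigma^\circ$ be the complement of the branch points of $C_q\to\Sigma$, and let $C^\circ=\pi^{-1}(\Sigma^\circ)$, which is connected. Over a disc in $\Sigma^\circ$ the sheets of $C_q$ are holomorphic $1$-forms $\lambda_1,\dots,\lambda_n$. We denote the corresponding sheets of $C_{q_m}$ by $\lambda_{i,m}$.

\subsection{Local estimates}
Let $(E_m,\phi_m,h_m)$ be the harmonic bundle of $\rho_m$, with Chern connection $\nabla$. The flat connection is $\nabla+\phi_m+\phi_m^*$, and the eigenvalues of $\phi_m$ are $t_m\lambda_{i,m}$. We use Simpson's main estimate and its refinement by Mochizuki \cite[Section 2]{Moc}.

\begin{lem}[Simpson, Mochizuki]\label{moc}
For $q'$ in a bounded subset of $\mc B$ and $t\geq1$, every harmonic bundle over $t\cdot q'$ satisfies $|\phi|\leq Ct$ on $\Sigma$. Moreover, each $x\in\Sigma^\circ$ lies in a disc on which the eigenprojections $\pi_i$ of $\phi_m$ satisfy
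$$|\pi_i-\pi_i^*|+|\nabla\pi_i|\leq Ce^{-\eps t_m}$$
for large $m$, with $C,\eps>0$ independent of $m$.
\end{lem}

\begin{lem}\label{local}
Each $x\in\Sigma^\circ$ lies in a disc on which there are flat sections $s_1,\dots,s_n$ of $E_m$ and unit sections $e_1,\dots,e_n$ of the eigenlines such that, for some $\eps>0$,
$$e^{-t_mf_{i,m}}s_i=e_i+O(e^{-\eps t_m}),\qquad f_{i,m}=-2\re\int_x\lambda_{i,m}.$$
\end{lem}
\begin{proof}
Choose unit eigenvectors at $x$. Extend them along the rays from $x$ by the Chern connections of the eigenlines. By Lemma \ref{moc}, this frame $(e_i)$ is orthonormal up to an exponentially small error. Along each ray, the flat connection has matrix $\mathrm{diag}(2t_m\re\lambda_{i,m})+O(e^{-\eps t_m})$ in this frame, after decreasing $\eps$.

Let $s_i$ be the flat section with $s_i(x)=e_i(x)$. Gr\"onwall's inequality gives $e^{-t_mf_{i,m}}s_i=e_i+O(e^{-\eps t_m+Crt_m})$ on the disc of radius $r$. Take $r<\eps/2C$.
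\end{proof}

\subsection{Norms on local systems}
In this subsection $K$ is any field with a real-valued non-Archimedean absolute value $\|\cdot\|$, and $\mm=\{z:\|z\|<1\}$. Let $\mc V$ be a local system of $n$-dimensional $K$-vector spaces on $\Sigma$.

\begin{df}
A \emph{$q$-norm} on $\mc V$ is a family of norms $\nu_y$ on the fibers $\mc V_y$, $y\in\Sigma^\circ$, with two properties.
\begin{enumerate}
\item[(a)] Each point of $\Sigma^\circ$ lies in a disc over which $\mc V$ has a basis $s_1,\dots,s_n$, called \emph{adapted}, such that
$$\nu_y\Big(\sum a_is_i\Big)=\max_i\|a_i\|e^{f_i(y)},\qquad df_i=-2\re\lambda_i.$$
\item[(b)] The parallel transports along paths of length at most $1$ in $\Sigma^\circ$ have uniformly bounded norms.
\end{enumerate}
\end{df}

The formula in (a) extends a $q$-norm to $\mc V\otimes K'$ for any isometric field extension $K'$ of $K$.

\begin{lem}\label{unique}
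If $(s_i)$ and $(s_i')$ are adapted bases for one $q$-norm and $s_i=\sum_jg_{ij}s_j'$, then $\nu_y(g_{ij}s'_j)<\nu_y(s_i)$ for $j\neq i$. Any two $q$-norms on $\mc V$ are proportional.
\end{lem}
\begin{proof}
Let $\nu,\nu'$ be $q$-norms with adapted bases $(s_i),(s_i')$, and write $s_i=\sum_j g_{ij}s_j'$. The function
$$u(y)=\log\sup_{v\neq0}\frac{\nu'_y(v)}{\nu_y(v)}=\max_{i,j}\big(\log\|g_{ij}\|+f'_j(y)-f_i(y)\big)$$
is subharmonic on $\Sigma^\circ$, and it is bounded by (b). So it is a constant $u_0$. For $j\neq i$ the function $f_j'-f_i$ is harmonic and nonconstant, so by the maximum principle the term with indices $(i,j)$ is strictly less than $u_0$. Taking $\nu'=\nu$ gives the first claim.

Let $Z\subset C^\circ$ be the set of points $(y,\lambda_i)$ at which $\nu'_y(s_i)=e^{u_0}\nu_y(s_i)$. By the first claim, $Z$ does not depend on the adapted basis. It is the set where the term with indices $(i,i)$ equals $u_0$. These terms are locally constant, so $Z$ is open and closed. It is nonempty, hence $Z=C^\circ$. Thus all diagonal terms equal $u_0$ and all other terms are smaller, which gives $\nu'=e^{u_0}\nu$.
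\end{proof}

Suppose that $\mc V$ has a $q$-norm. For $p=(y,\lambda_i)\in C^\circ$, let $\mc L_p$ be the set of vectors $v\in\mc V_y$ such that $\nu_y(v-as_i)<\nu_y(v)$ for some $a\in K^*$. Two such vectors are identified if their difference has smaller norm than each of them. By Lemma \ref{unique}, these sets form a locally constant torsor $\mc L$ on $C^\circ$ under $K^*/(1+\mm)$, and $\mc L$ depends only on $\mc V$. Its holonomy is a homomorphism
$$X:H_1(C^\circ,\Z)\to K^*/(1+\mm),\qquad\|X(\beta)\|=e^{P_q(\beta)}.$$
Concretely, $X(\beta)$ is a product of diagonal entries $g_{ii}$ along $\beta$. It is compatible with isometric field extensions.

\begin{lem}\label{irred}
A local system with a $q$-norm is irreducible.
\end{lem}
\begin{proof}
Let $\mc W\subset\mc V$ have rank $k\geq1$, and let $w=\sum_{|I|=k}w_Is_I$ be a multivalued flat generator of $\Lambda^k\mc W$. Put $f_I=\sum_{i\in I}f_i$. The logarithm of the norm of $w$ is
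$$u=\max_I(\log\|w_I\|+f_I).$$
It is subharmonic, and its monodromy is given by a homomorphism $\Gamma\to\R$. Subtracting a harmonic function with the same monodromy gives a bounded subharmonic function on $\Sigma^\circ$, which is constant. So $u$ is harmonic.

Choose $I$ attaining the maximum at $y$. Then $u-f_I$ has a local minimum at $y$, so $I$ attains the maximum near $y$. There is a basis $s_i+\sum_{j\notin I}a_{ij}s_j$, $i\in I$, of $\mc W$, in which $\pm a_{ij}w_I$ is another coordinate of $w$. Hence $\|a_{ij}\|e^{f_j}\leq e^{f_i}$ near $y$. The inequality is strict by the maximum principle.

Therefore, near $y$, the subspace $\mc W$ contains a vector representing an element of $\mc L$ on the $i$-th sheet if and only if $i\in I$. These points form an open and closed subset of $C^\circ$ with $k$ sheets. So $k=n$.
\end{proof}

\begin{lem}\label{descent}
Suppose that $\|2\|=1$, that $\mc V$ has a $q$-norm, and that $\mc V$ is defined over an algebraically closed subfield $k\subset K$. Then each $X(\beta)$ has a representative in $k^*$.
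\end{lem}
\begin{proof}
Let $z\in K^*$ represent $X(\beta)$, and suppose that $z\notin k^*(1+\mm)$. Then $\|z-a\|=\max(\|z\|,\|a\|)$ for all $a\in k$. So $z$ is transcendental over $k$. Factoring polynomials into linear factors, we see that $z\mapsto-z$ is an isometric automorphism of $k(z)$ over $k$.

Any two isometric extensions of a non-Archimedean field embed isometrically, over that field, into a common extension. (Their completed tensor product is nonzero \cite{Gru}, so it has a bounded multiplicative seminorm \cite[Theorem 1.2.1]{Ber}.) We therefore obtain isometric embeddings $\iota_1,\iota_2:K\to K'$ which agree on $k$ and satisfy $\iota_2(z)=-\iota_1(z)$.

Since $\mc V$ is defined over $k$, its extensions along $\iota_1$ and $\iota_2$ are the same local system. This local system inherits two $q$-norms, for which the holonomies along $\beta$ are represented by $\iota_1(z)$ and $\iota_2(z)$. By Lemma \ref{unique} the holonomies agree. Thus $\|{-1}-1\|<1$, a contradiction.
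\end{proof}

\subsection{The limiting local system}
The ring $\mc O=\{z\in\C^\omega:\|z\|<\infty\}$ is a valuation ring, with maximal ideal $\{\|z\|=0\}$. Its residue field $K$ is algebraically closed. The function $\|\cdot\|$ is a non-Archimedean absolute value on $K$, trivial on $\C$.

For $y\in\Sigma$, consider sequences of vectors $v_m\in(E_m)_y$ for which
$$\nu_y(v)=\lim_\omega|v_m|_{h_m}^{1/t_m}$$
is finite. Let $\mc V_y$ be the space of these sequences modulo those with $\nu_y(v)=0$. Parallel transport along a path of length $s$ has norm at most $e^{Ct_ms}$, by Lemma \ref{moc}. So $\mc V$ is a local system over $K$, and its character is the image of the characters of the $\rho_m$. By Lemma \ref{local}, $\nu$ is a $q$-norm.

Lemma \ref{local} also shows that, on the overlap of two discs, the diagonal entries of the change of basis satisfy $|g_{ii}|\approx\exp t_m(f_{i,m}-f'_{i,m})$. Multiplying along a cycle, we find that any sequence $(X_m)$ representing $X(\beta)$ satisfies
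\begin{equation}\label{modX}
|X_m|\approx\exp\big(t_mP_{q_m}(\beta)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{key}]
(1) Let $k\subset K$ be the algebraic closure of the field generated by the image of $\mc R$. It has transcendence degree at most $d$ over $\Qb$. By Lemma \ref{irred}, $\mc V$ is absolutely irreducible. Its traces lie in $k$, so it is defined over $k$.

Choose integral cycles $\beta_1,\dots,\beta_d$ in $C^\circ$ which give a basis of $H_q$. By Lemma \ref{descent}, $X(\beta_a)$ has a representative $Y_a\in k^*$. Since $q$ is generic, distinct monomials in $Y_1,\dots,Y_d$ have distinct absolute values. So the $Y_a$ are algebraically independent over $\Qb$. The field $\Qb(Y)$ has residue field $\Qb$, and its value group is generated by the $\|Y_a\|$.

It follows that $k$ has transcendence degree exactly $d$ and is algebraic over $\Qb(Y)$. Hence $k$ has residue field $\Qb$ and value group $\exp P_q(H_q)$. Each $z\in k^*$ satisfies
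\begin{equation}\label{mono}
z^r\in c\,Y_1^{b_1}\cdots Y_d^{b_d}(1+\mm)\quad\text{for some }r\geq1,\ c\in\Qb^*,\ b\in\Z^d.
\end{equation}

Since $\mc R$ is a domain of dimension $d$, the map $\mc R\to K$ is injective. So the nonzero elements of $\mc R$ are units of $\mc O$. As $\mc O$ is integrally closed, it contains $F$, and reduction identifies $F$ with $k$. This proves (1).

(2) Let $f\in\mc R$ be nonzero. By \eqref{modX} and \eqref{mono}, for each admissible sequence and each $\omega$ the formula in (2) holds with some $\beta\in H_q$ and some positive algebraic number $c$. There are only countably many such pairs $(\beta,c)$.

Choose connected neighborhoods $U_j$ shrinking to $q$. The sets
$$\Omega_j=\{(t,q',\rho):t\geq j,\ q'\in U_j,\ \rho\in\mc M_{t\cdot q'}\}$$
are connected and nested. Consider the set of limits of $t^{-1}\log|f(\rho)|$ along admissible sequences. It is the intersection of the closures in $[-\infty,\infty]$ of the images of the $\Omega_j$, so it is connected. It is also contained in the countable set $P_q(H_q)$. So it is one point $P_q(\beta)$, and this determines $\beta$ because $q$ is generic. The same argument, applied to $\log|f(\rho)|-tP_{q'}(\beta)$, shows that $c$ is unique.
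\end{proof}

\section{Domination results}\label{secdom}

\subsection{Coding by totally positive matrices}
A real matrix is \emph{totally positive} if all its minors are positive. Let $N^\pm_{>0}$ be the sets of upper and lower unipotent matrices all of whose minors are positive, except those that vanish by triangularity. A product $uu'$ with $u\in N^-_{>0}$ and $u'\in N^+_{>0}$ is totally positive \cite{Lus}. By Fock--Goncharov \cite{FG}, a Hitchin representation has an equivariant map $x\mapsto\mc F_x$ from $\partial\mathbb H^2$ to the complete flags of $\R^n$ which sends cyclically ordered tuples to positive tuples.

\begin{lem}\label{coding}
There are a set $\mc C$ with a free $\Gamma$-action and a $\Gamma$-invariant subset $\mc E\subset\mc C\times\mc C$, both with finitely many orbits, such that the following hold.
\begin{enumerate}
\item For each $\ga$ with $|\ga|\geq1$ there is a chain $\Delta_0,\dots,\Delta_r=\ga\Delta_0$ in $\mc C$, with $1\leq r\leq|\ga|$ and $(\Delta_{j-1},\Delta_j)\in\mc E$.
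\item For each Hitchin representation $\rho$ there is a map $B:\mc C\to GL(n,\R)$ with $B(\ga\Delta)=\rho(\ga)B(\Delta)$, such that $B(\Delta)^{-1}B(\Delta')$ is totally positive up to sign for all $(\Delta,\Delta')\in\mc E$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g_s$ be the geodesic flow on $T^1\mathbb H^2$. For $w\in T^1\mathbb H^2$, let $J(w)\subset\partial\mathbb H^2$ be the closed arc bounding the half-plane into which $w$ points perpendicularly. For $s>0$, the arc $J(g_sw)$ lies in the interior of $J(w)$.

Cut a relatively compact fundamental domain for $\Gamma$ in $T^1\mathbb H^2$ into finitely many small cells, and let $\mc C$ be the set of their translates. If the cells are small enough, we can choose closed arcs $I(\Delta)$ equivariantly so that
$$J(g_{1/3}w)\subset I(\Delta)\subset J(g_{-1/3}w)\quad\text{for all }w\in\Delta.$$
Let $\mc E$ consist of the pairs $(\Delta,\Delta')$ such that $g_sw\in\Delta'$ for some $w\in\Delta$ and $s\in[1,2]$. It has finitely many orbits. For such a pair, $I(\Delta')$ lies in the interior of $I(\Delta)$. Cutting a period of the axis of $\ga$ into $\lfloor|\ga|\rfloor$ equal pieces proves (1).

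Let $I=[a,b]$ be a positively oriented arc. Call a basis $B$ of $\R^n$ \emph{positive for $I$} if $\mc F_a$ and $\mc F_b$ are its ascending and descending coordinate flags, and if in this basis
$$\mc F_x\in N^-_{>0}\mc F_a=N^+_{>0}\mc F_b\quad\text{for all }x\in(a,b).$$
Such bases exist, and they are unique up to a positive diagonal matrix and an overall sign.

Let $I'=[a',b']$ lie in the interior of $I$, and let $x\in(a',b')$. By positivity of the tuple $(a,a',x,b',b)$, there is $u\in N^-_{>0}$ such that $Bu$ is positive for $[a',b]$. Reading the tuple $(a',x,b',b)$ from the other end, we find $u'\in N^+_{>0}$ such that $Buu'$ is positive for $[a',b']$. So the matrix of a positive basis for $I'$ in a positive basis for $I$ is totally positive up to sign. Choose $B(\Delta)$ positive for $I(\Delta)$, equivariantly. This proves (2).
\end{proof}

For any representation $\rho$ and any equivariant map $B:\mc C\to GL(n,\C)$, put $M(\Delta,\Delta')=B(\Delta)^{-1}B(\Delta')$ for $(\Delta,\Delta')\in\mc E$. This is a finite collection of matrices, and a chain as in Lemma \ref{coding}(1) gives
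\begin{equation}\label{product}
M(\Delta_0,\Delta_1)\cdots M(\Delta_{r-1},\Delta_r)=B(\Delta_0)^{-1}\rho(\ga)B(\Delta_0).
\end{equation}

\subsection{Domination in generic fibers}
We will use the following lower bound, whose proof occupies Section \ref{secfill}.

\begin{prop}\label{filling}
Let $n\geq3$ and let $q$ be generic. There are a neighborhood $U$ of $q$ and constants $c,C,t_0>0$ such that
$$ct|\ga|\leq\ell^k_{\rho_{t\cdot q'}}(\ga)\leq Ct|\ga|$$
for all $q'\in U$, $t\geq t_0$, $\ga\in\Gamma$ and $1\leq k\leq n-1$.
\end{prop}

All the domination results come from one inequality.

\begin{thm}\label{ineq}
Let $n\geq3$ and let $q$ be generic. There are a neighborhood $U$ of $q$ and constants $c,\eps,t_0>0$ such that
\begin{equation}\label{master}
\ell^k_\rho(\ga)\leq\ell^k_{\rho_{t'\cdot q'}}(\ga)+\big(e^{-\eps t}-c(t'-t)\big)|\ga|
\end{equation}
for all $q'\in U$, $t_0\leq t\leq t'\leq2t$, $\rho\in\mc M_{t\cdot q'}$, $\ga\in\Gamma$ and $1\leq k\leq n-1$.
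\end{thm}
\begin{proof}
Suppose not. Then there are $q_m\to q$, numbers $m\leq t_m\leq t_m'\leq2t_m$ and $\rho_m\in\mc M_{t_m\cdot q_m}$ for which \eqref{master} fails with $c=\eps=1/m$, for some $\ga_m$ and $k_m$. For almost all $m$, the index $k_m$ has a fixed value $k$. Put $\rho'_m=\rho_{t'_m\cdot q_m}$, and take $F$, $F'$ and $\sigma$ from Corollary \ref{transfer}.

\emph{Step 1: algebraic bases.} Let $f_1,\dots,f_s$ be trace functions generating $\mc R$. Consider the following statement about real numbers $x_1,\dots,x_s$:
\begin{quote}
there are a representation into $SL(n,\R)$ on which $f_j=x_j$, and an equivariant map $B$ for it, such that all matrices $M(\Delta,\Delta')$ are totally positive up to sign.
\end{quote}
It involves finitely many matrices, so it is a first-order formula in the language of ordered fields. By Lemma \ref{coding}, it holds in $\R^\omega$ for $x_j=(f_j(\rho_m'))$. These elements lie in the real closed subfield $F'\cap\R^\omega$. By the Tarski--Seidenberg principle, the representation and the map $B$ can be chosen with entries in that subfield.

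Applying $\sigma$ to all entries gives a representation and an equivariant map with entries in $F$. For almost all $m$, we thus have two finite collections of matrices $M'_m(\Delta,\Delta')$ and $M_m(\Delta,\Delta')$. They satisfy \eqref{product} for representations with the same characters as $\rho_m'$ and $\rho_m$, hence with the same eigenvalues. The matrices $M'_m$ are totally positive up to sign.

\emph{Step 2: comparison of the products.} Each $k\times k$ minor of each $M'(\Delta,\Delta')$ is a nonzero element of $F'$. Corollary \ref{transfer} assigns to it a pair $(\beta,c)$. Let $A_m(\Delta,\Delta';s)$ be the matrix of size $\binom nk$ whose entries are the corresponding positive numbers $c\exp(sP_{q_m}(\beta))$. Then, entry by entry,
$$|\Lambda^kM'_m(\Delta,\Delta')|\approx A_m(\Delta,\Delta';t'_m),\qquad|\Lambda^kM_m(\Delta,\Delta')|\approx A_m(\Delta,\Delta';t_m).$$
There are finitely many entries, so one exponent and one set of indices in $\omega$ serve for all of them.

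Let $\ga\neq1$. Replacing $\ga$ by a power, we may assume $|\ga|\geq1$. Choose a chain for $\ga$, and let $L_m(s)$ be the logarithm of the spectral radius of the product of the $A_m(\,\cdot\,;s)$ along the chain. The spectral radius is monotone on nonnegative matrices, and taking absolute values of the entries does not decrease it. The matrices $\Lambda^kM_m'$ are positive up to sign, and the chain has at most $|\ga|$ steps. So there is $\eps>0$ such that, for almost all $m$ and simultaneously for all $\ga$,
\begin{equation}\label{two}
\big|\ell^k_{\rho'_m}(\ga)-L_m(t'_m)\big|\leq e^{-\eps t_m}|\ga|,\qquad\ell^k_{\rho_m}(\ga)\leq L_m(t_m)+e^{-\eps t_m}|\ga|.
\end{equation}

\emph{Step 3: convexity.} The trace of any power of this product is a positive combination of exponentials in $s$, so its logarithm is convex in $s$. Hence $L_m$ is convex. The entries at $s=0$ are fixed positive numbers, so $L_m(0)\leq C|\ga|$ with $C$ independent of $m$ and $\ga$. By Proposition \ref{filling} and \eqref{two}, there is $c>0$, independent of $m$ and $\ga$, such that $L_m(t'_m)-L_m(0)\geq ct'_m|\ga|$ for almost all $m$. Convexity gives
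$$L_m(t_m)\leq L_m(t_m')-\frac{t'_m-t_m}{t'_m}\big(L_m(t'_m)-L_m(0)\big)\leq L_m(t'_m)-c(t'_m-t_m)|\ga|.$$
Together with \eqref{two}, this yields
$$\ell^k_{\rho_m}(\ga)\leq\ell^k_{\rho'_m}(\ga)+\big(2e^{-\eps t_m}-c(t'_m-t_m)\big)|\ga|$$
for all $\ga$ and almost all $m$. For large $m$ this contradicts the choice of $\ga_m$.
\end{proof}

Let $\mc U$ be the set of $q\in\mc B$ with smooth spectral curve for which the conclusions of Proposition \ref{filling} and Theorem \ref{ineq} hold. It is open and invariant under positive scaling. It contains all generic points, so it is dense and of full measure by Lemma \ref{full}.

\begin{thm}\label{main}
Let $n\geq3$. For each compact $Q\subset\mc U$ there are $\eps,t_0>0$ such that statements (1)--(4) of Theorem \ref{intro} hold for all $q\in Q$, $t\geq t_0$ and $\rho\in\mc M_{t\cdot q}$.
\end{thm}
\begin{proof}
By compactness, the constants in Proposition \ref{filling} and Theorem \ref{ineq} can be chosen uniformly on $Q$.

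Take $t'=t$ in \eqref{master} and use $|\ga|\leq\ell^k_{\rho_{t\cdot q}}(\ga)/(ct)$. This gives (1) once $ct\geq1$.

By (1), the vector $(\log|z_i|)$ for $\rho(\ga)$ is majorized by $1+e^{-\eps t}$ times the corresponding vector for $\rho_{t\cdot q}(\ga)$. The Euclidean norm is monotone under majorization, which gives (2). Counting conjugacy classes gives (3).

For (4), suppose first that $t+e^{-\eps t/2}\leq t'\leq2t$. For large $t$, the last term in \eqref{master} is at most $-\frac c2(t'-t)|\ga|$. The upper bound in Proposition \ref{filling} then gives
$$\ell^k_\rho\leq\Big(1-\frac{c(t'-t)}{2Ct'}\Big)\ell^k_{\rho_{t'\cdot q}}.$$
A larger $t'$ is reached in finitely many such steps, because each Hitchin representation belongs to its own fiber. Replacing $\eps$ by $\eps/2$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{filling}}\label{secfill}

The upper bound follows from $|\phi|\leq Ct$. If the lower bound fails, then it fails with $c=1/m$ along an admissible sequence of Hitchin representations $\rho_m=\rho_{t_m\cdot q_m}$. Fix such a sequence, and let $F$ be its field. Since $\ell^k\geq\frac1n\log|z_1/z_n|$, it suffices to find $c>0$ such that, for almost all $m$,
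\begin{equation}\label{goal}
\log|z_1/z_n|(\rho_m(\ga))\geq ct_m|\ga|\quad\text{for all }\ga.
\end{equation}

\subsection{The Poisson bracket}
Let $\{\cdot,\cdot\}$ be Goldman's bracket on $\mc R$, defined by the trace form \cite{Gol}. It is nondegenerate at irreducible representations. By Theorem \ref{key}(1), $F$ is an algebraic closure of the fraction field of $\mc R$, so the bracket extends uniquely to $F$.

\begin{lem}\label{poisson}
We have $\|\{f,f'\}\|\leq\|f\|\,\|f'\|$ for all $f,f'\in F$.
\end{lem}
\begin{proof}
Suppose first that $f,f'\in\mc R$. The stable locus carries Hitchin's hyperk\"ahler $L^2$-metric \cite{Hit87}, which is Ricci-flat. Goldman's form is parallel for this metric. The elements of $\mc R$ are holomorphic for one of the complex structures, so they are harmonic.

A unit tangent vector at $(E,\phi)$ is represented by a variation whose Higgs component $\psi$ has bounded $L^2$-norm. It changes $\tr\phi^j$ by $j\tr(\phi^{j-1}\psi)$. Where $|\phi|\leq Ct_m$, this has $L^2$-norm $O(t_m^{j-1})$. So a path of length at most $1$ starting at $\rho_m$ stays in fibers over points $t_m\cdot q'$ with $|q'-q_m|=O(1/t_m)$. By properness of the Hitchin map, the closed unit ball $\mathbb B_m$ about $\rho_m$ is compact in the stable locus for large $m$. Moreover, any choice of points in the balls $\mathbb B_m$ is an admissible sequence.

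By Theorem \ref{key}(2), it follows that $(\sup_{\mathbb B_m}|f|)^{1/t_m}\to\|f\|$. The Cheng--Yau gradient estimate \cite{CY} gives $|df|(\rho_m)\leq C\sup_{\mathbb B_m}|f|$, where $C$ depends only on the dimension. Since $|\{f,f'\}|\leq C|df||df'|$, the inequality holds on $\mc R$.

Now choose $f_1,\dots,f_d\in\mc R$ with multiplicatively independent absolute values. This is possible by Theorem \ref{key}(1). Let $F_1\subset F$ be generated over $\Qb$ by all roots of the $f_a$. Distinct monomials with rational exponents have distinct absolute values. So the derivations $\partial_a=f_a\,\partial/\partial f_a$ satisfy $\|\partial_az\|\leq\|z\|$ on $F_1$.

The completion of $F_1$ is henselian, its value group is divisible, and its residue field is algebraically closed of characteristic zero. It is therefore algebraically closed \cite{EP}, and $F_1$ is dense in $F$. The continuous extension of $\partial_a$ agrees on $F$ with its unique algebraic extension. Hence $\|\partial_az\|\leq\|z\|$ on $F$. The lemma now follows from
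$$\{f,f'\}=\sum_{a,b}\frac{\{f_a,f_b\}}{f_af_b}\,\partial_af\,\partial_bf'.\qedhere$$
\end{proof}

\subsection{Simple closed curves}

\begin{lem}\label{indep}
Let $\delta\in\Gamma$ represent an essential simple closed curve, and let $z_1,\dots,z_n\in F$ be the eigenvalues of $(\rho_m(\delta))$. If the integers $a_1,\dots,a_n$ are not all equal, then $\|z_1^{a_1}\cdots z_n^{a_n}\|\neq1$.
\end{lem}
\begin{proof}
Put $w=\prod z_i^{a_i}$ and suppose that $\|w\|=1$. The residue field of $F$ is $\Qb$, so $\|w-c\|<1$ for some $c\in\Qb$. Consider the derivation
$$D=w^{-1}\{w,\cdot\}=w^{-1}\{w-c,\cdot\}.$$
By Lemma \ref{poisson}, $\|Df\|<\|f\|$ for all $f\in F^*$. Hence $D-\theta$ is injective on $F$ for every nonzero $\theta\in\Q$.

View $w$ as a multivalued algebraic function on $\mc M$. By Goldman \cite{Gol}, the Hamiltonian flow of $\log w$ is the twist along $\delta$ by $\exp(sA)$, up to the sign of $s$. Here $A$ acts on the eigenlines of $\rho(\delta)$ by the rational numbers $a_i-\frac1n\sum_ja_j$. Along this flow, $\tr\rho(\ga)$ is a linear combination of functions $e^{\theta s}$, where $\theta$ runs over a finite subset of $\Q$ depending only on $\ga$, $\delta$ and the $a_i$. Thus
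$$\prod_\theta(D-\theta)\,\tr\rho(\ga)=0.$$
By injectivity of the factors with $\theta\neq0$, we get $D\tr\rho(\ga)=0$ for all $\ga$. Hence $D=0$.

The bracket is nondegenerate, so $w$ is constant. This is impossible, because every element of $SL(n,\C)$ occurs as $\rho(\delta)$ for some representation $\rho$. For separating $\delta$, this last fact holds because every element of $SL(n,\C)$ is a commutator.
\end{proof}

\subsection{The limiting geodesic current}
For a Hitchin representation and $x\in\partial\mathbb H^2$, let $\xi_x$ be a vector spanning the line of $\mc F_x$, and let $\eta_x$ be a covector defining its hyperplane. For cyclically ordered points $(a,b,c,e)$, the cross ratio
$$\mathrm{cr}(a,b;c,e)=\frac{\eta_a(\xi_c)\,\eta_b(\xi_e)}{\eta_a(\xi_e)\,\eta_b(\xi_c)}$$
is greater than $1$. By Labourie \cite{Lab} and Martone--Zhang \cite{MZ}, there is a geodesic current $\mu_\rho$ with
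\begin{equation}\label{box}
\mu_\rho([a,b]\times[c,e])=\tfrac12\big(\log\mathrm{cr}(a,b;c,e)+\log\mathrm{cr}(c,e;a,b)\big),\qquad i(\mu_\rho,\ga)=\log|z_1/z_n|(\rho(\ga)).
\end{equation}

The currents $\mu_{\rho_m}/t_m$ have bounded intersection with every closed curve, so they lie in a compact set \cite{Bon}. Let $\mu$ be their limit along $\omega$. By Lemma \ref{indep}, $i(\mu,\delta)=\log\|z_1/z_n\|>0$ for every essential simple closed curve $\delta$.

For a current with this property, the decomposition theorem of Burger--Iozzi--Parreau--Pozzetti \cite{BIPP} leaves two possibilities:
\begin{enumerate}
\item[(i)] there is $c>0$ with $i(\mu,\ga)\geq c|\ga|$ for all $\ga$;
\item[(ii)] $\mu$ is a measured lamination whose support is minimal and fills $S$.
\end{enumerate}

\begin{lem}\label{nolam}
If $n\geq3$, then case (ii) does not occur.
\end{lem}
\begin{proof}
Assume (ii). Let $\delta$ represent a separating essential simple closed curve, with attracting fixed point $x_0$, and let $\mc X=\Gamma x_0$. We will show that $\|z_1z_n\|=1$ for the eigenvalues of $\delta$. Since $n\geq3$, this contradicts Lemma \ref{indep}.

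After conjugation, the sequence $(\rho_m)$ is a representation $\rho$ into $SL(n,F)$. For $x\in\mc X$, the vector $\xi_x$ and the covector $\eta_x$ are eigenvectors of a conjugate of $\rho(\delta)$, so we may take them with entries in $F$. Put $A(x,x)=0$ and
$$A(x,y)=\log\frac{\|\eta_x(\xi_y)\|}{\|\eta_y(\xi_x)\|}\quad(x\neq y),\qquad T(x,y,z)=A(x,y)+A(y,z)+A(z,x).$$
The function $T$ is alternating and $\Gamma$-invariant. For cyclically ordered $a,b,c,e\in\mc X$, expanding the definitions gives
$$T(b,c,e)-T(a,c,e)=\log\|\mathrm{cr}(c,e;a,b)\|-\log\|\mathrm{cr}(a,b;c,e)\|.$$
Both logarithms are nonnegative. By \eqref{box}, and because the box is compact, their sum is at most $2\mu([a,b]\times[c,e])$. Hence
\begin{equation}\label{lip}
|T(b,c,e)-T(a,c,e)|\leq2\mu([a,b]\times[c,e]).
\end{equation}

\emph{Step 1: $T$ is constant on positively oriented triples.} Consider the $\R$-tree dual to $\mu$. Its branch points are the complementary ideal polygons of the lifted lamination. No point of $\mc X$ is an endpoint of a leaf, so the points of $\mc X$ define distinct ends of the tree. The median of a triple is the polygon for which the three points lie behind three different sides. The measure in \eqref{lip} is the distance between the medians of $(a,c,e)$ and $(b,c,e)$.

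Two positively oriented triples with the same median are related by cyclic permutations and by moves of one point at a time which keep the median and the orientation. By \eqref{lip}, the value of $T$ on such a triple is a function $\tau$ of the median.

Let $v\neq v'$ be two polygons. Choose $e,a\in\mc X$ behind two sides of $v$ that do not face $v'$, and $b,c\in\mc X$ behind two sides of $v'$ that do not face $v$. Label them so that $(a,b,c,e)$ is cyclically ordered. Then \eqref{lip} gives $|\tau(v)-\tau(v')|\leq2\,\mathrm{dist}(v,v')$. The function $\tau$ is $\Gamma$-invariant, and $\Gamma$-orbits are dense in the tree because the lamination is minimal. So $\tau$ is constant. In other words $T=\tau\cdot o$, where $o$ is the orientation cocycle of the circle.

\emph{Step 2: the Euler class.} Write
$$\rho(\ga)\xi_x=u(\ga,x)\,\xi_{\ga x},\qquad\eta_x\circ\rho(\ga)^{-1}=u'(\ga,x)\,\eta_{\ga x},\qquad\kappa=\log\|u/u'\|.$$
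Then
$$\kappa(\ga\ga',x)=\kappa(\ga,\ga'x)+\kappa(\ga',x),\qquad A(\ga x,\ga y)=A(x,y)+\kappa(\ga,x)-\kappa(\ga,y).$$
Put $\chi(\ga)=\kappa(\ga,x_0)+A(x_0,\ga x_0)$. These two identities give
$$\chi(\ga)+\chi(\ga')-\chi(\ga\ga')=T(x_0,\ga x_0,\ga\ga'x_0)=\tau\cdot o(x_0,\ga x_0,\ga\ga'x_0).$$
The cocycle $o$ represents a nonzero multiple of the Euler class, which is nonzero in $H^2(\Gamma,\R)$. Hence $\tau=0$, and $\chi$ is a homomorphism.

Since $\delta$ is separating, $\chi(\delta)=0$. On the other hand $u(\delta,x_0)=z_1$ and $u'(\delta,x_0)=z_n^{-1}$, so $\chi(\delta)=\log\|z_1z_n\|$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{filling}]
By Lemma \ref{nolam} we are in case (i). The currents $\ga/|\ga|$ lie in a compact set, and the intersection form is continuous \cite{Bon}. So $i(\mu_{\rho_m}/t_m,\ga/|\ga|)$ converges along $\omega$ to $i(\mu,\ga/|\ga|)\geq c$, uniformly in $\ga$. This proves \eqref{goal}, with $c/2$ in place of $c$.
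\end{proof}

\section{Geometric applications}\label{secapp}

Throughout this section $n\geq3$ and $q\in\mc U$. The constants $\eps$ and $t_0$ are those of Theorem \ref{main} for $Q=\{q\}$.

\subsection{Rays in the Hitchin component}

\begin{prop}\label{rays}
There is $C>1$ such that, for all large $t$ and all $k$ and $\ga$,
$$C^{-1}t|\ga|\leq\ell^k_{\rho_{t\cdot q}}(\ga)\leq Ct|\ga|,\qquad C^{-1}\leq t\,h(\rho_{t\cdot q})\leq C.$$
Moreover $h(\rho_{t'\cdot q})<h(\rho_{t\cdot q})$ whenever $t'\geq t+e^{-\eps t}$.
\end{prop}
\begin{proof}
The bounds on the lengths are part of the definition of $\mc U$. They show that $l_{\rho_{t\cdot q}}(\ga)$ is comparable to $t|\ga|$. The hyperbolic length spectrum has entropy $1$, so the bounds on the entropy follow.

Apply Theorem \ref{main}(4) to $\rho=\rho_{t\cdot q}$. By majorization, $l_{\rho_{t\cdot q}}\leq a\,l_{\rho_{t'\cdot q}}$ with $a<1$. Hence $h(\rho_{t'\cdot q})\leq a\,h(\rho_{t\cdot q})$, and the right side is positive and finite.
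\end{proof}

\subsection{Proper actions}
The link between domination and proper actions on group manifolds is well known; see \cite{GKW,GGKW}. We include the short argument.

\begin{prop}\label{proper}
Let $t\geq t_0$ and $t'\geq t+e^{-\eps t}$, and put $\rho'=\rho_{t'\cdot q}$. For every $\rho\in\mc M_{t\cdot q}$, the action $\ga\cdot x=\rho'(\ga)x\rho(\ga)^{-1}$ of $\Gamma$ on $SL(n,\C)$ is properly discontinuous.
\end{prop}
\begin{proof}
The spectral curve is smooth, so $\rho$ is irreducible. By Burnside's theorem, there is a finite set $\Xi\subset\Gamma$ such that $\rho(\Xi)$ spans the algebra of $n\times n$ matrices. Write $|\cdot|$ for the operator norm. Theorem \ref{main}(4) with $k=1$ gives $a<1$ such that
$$|\rho(\ga)|\leq C\max_{\ga'\in\Xi}|\tr\rho(\ga\ga')|\leq C'\max_{\ga'\in\Xi}|\rho'(\ga\ga')|^a\leq C''|\rho'(\ga)|^a.$$
Fix a compact subset of $SL(n,\C)$. If its image under $\ga$ meets it, then $|\rho'(\ga)|$ is bounded by a fixed multiple of $|\rho(\ga)|$. Since $a<1$, this bounds $|\rho'(\ga)|$. The Hitchin representation $\rho'$ is discrete and faithful, so there are only finitely many such $\ga$.
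\end{proof}

\end{document}
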